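\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scJ}{\mathcal{J}}
\newcommand{\scK}{\mathcal{K}}
\newcommand{\scL}{\mathcal{L}}
\newcommand{\scR}{\mathcal{R}}
\newcommand{\scX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

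\title[On K-stability of cyclic covers]{On K-stability of cyclic covers with Fano branch divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Fano cyclic cover of a K-semistable Fano manifold $X$, branched along any smooth divisor in $|-\lambda K_X|$ with $\lambda\geq \frac12$, is K-stable unless it is a quadric of dimension at most three. This was known for $\lambda\geq 1$. The main step is to show that for $\frac12\leq\lambda<1$ the branch divisor is automatically K-semistable.
\end{abstract}

\maketitle

\section{Introduction}

By the solution of the Yau-Tian-Donaldson conjecture, the Fano manifolds carrying K\"ahler-Einstein metrics are exactly the K-polystable ones \cite{Ber,CDS,Tian}. The condition is hard to check, so it is useful to know constructions that preserve it. Dervan \cite{Der}, following analytic work of Arezzo-Ghigi-Pirola \cite{AGP} and Li-Sun \cite{LS}, proved that a Fano cyclic cover of a K-semistable Fano manifold $X$ is K-stable when its branch divisor is a smooth member of $|-\lambda K_X|$ with $\lambda\geq1$. Here we treat smaller values of $\lambda$, for which the branch divisor is itself Fano.

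\begin{theorem}\label{main}
Let $Y\to X$ be a cyclic Galois cover of degree $m\geq 2$ between Fano manifolds of dimension $n\geq2$, with smooth branch divisor $D\in|-\lambda K_X|$. Suppose that $X$ is K-semistable and $\lambda\geq\frac12$. Then $Y$ is K-stable, unless $X$ is $\pr^2$ or $\pr^3$ and $D$ is a quadric.
\end{theorem}

In the two exceptional cases $Y$ is a quadric, which is K-polystable but not K-stable. So $Y$ always admits a K\"ahler-Einstein metric. Since $D$ is divisible by $m$, the bound on $\lambda$ can often be omitted.

\begin{corollary}\label{lowdim}
Let $Y\to X$ be as in Theorem \ref{main}, with $X$ K-semistable but with $\lambda>0$ arbitrary. If the Fano index of $X$ is at most $2m$, or if $n\leq5$, then $Y$ is K-stable or a quadric.
\end{corollary}

A simple example is the double cover of a smooth cubic fourfold branched along a smooth quadric section, where $\lambda=\frac23$. Further examples are given in Section \ref{examples}.

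Liu-Zhu \cite{LZ} and Zhuang \cite{Zhu} showed that $Y$ is K-semistable or K-polystable exactly when the pair $(X,(1-\frac1m)D)$ is. For $\lambda<1$, Zhang-Zhou \cite{ZZ} determined the coefficients $c$ for which $(X,cD)$ is K-semistable, assuming that both $X$ \emph{and} $D$ are K-semistable; see also \cite{LS} and \cite[Section 5]{LZ}. The assumption on $D$ is difficult to verify even for $X=\pr^n$. In that case it was established in index two by Abban-Zhuang \cite{AZ}, and a recent preprint of Liu-Xu \cite{LX} treats a range that contains $\lambda\geq\frac12$. We show that for $\lambda\geq\frac12$ it holds for every K-semistable $X$ and every smooth $D$. Below, $\delta$ denotes the stability threshold.

\begin{theorem}\label{divisor}
Let $X$ be a Fano manifold of dimension $n\geq2$ and let $D\in|-\lambda K_X|$ be smooth, with $\frac12\leq\lambda<1$. Then
\[\frac{n+1}{\delta(X)}\geq\frac{n}{\delta(D)}+1.\]
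In particular, if $X$ is K-semistable then so is $D$. If moreover the class of $D$ is not primitive in $\operatorname{Pic}X$, then $D$ is K-stable, unless it is a quadric in $\pr^2$ or $\pr^3$.
\end{theorem}

One would like Theorem \ref{main} for all $\lambda>0$, with quadrics as the only exceptions. In dimension at least six we have neither proved nor disproved this. We do obtain every $\lambda$ under a stronger assumption on $X$, still with no condition on $D$ other than smoothness.

\begin{theorem}\label{small}
Let $Y\to X$ be a cyclic Galois cover of degree $m\geq2$ between Fano manifolds of dimension $n\geq 2$, with smooth branch divisor $D\in|-\lambda K_X|$ and $\lambda<\frac12$. If
\[\delta(X)>\frac{2\big(m-(m-1)\lambda\big)}{m+1},\]
then $Y$ is K-stable. In particular $\delta(X)\geq\frac43$ suffices for double covers, and $\delta(X)\geq2$ for covers of any degree.
\end{theorem}

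The proofs rest on differentiating sections in a direction transverse to $D$. This is only possible locally, but the ambiguity lies in a multiplier ideal, by a logarithmic form of an observation of Ein-Lazarsfeld-Smith-Varolin on Jacobian ideals \cite[Section 4]{ELSV}. Nadel vanishing then gives a derivation of negative degree on the graded ring of a suitable valuation. As in Wahl's characterisation of projective space \cite{Wahl}, such a derivation forces a cone structure, and this lets us compare $X$ with $D$. The passage from $D$ back to the pair uses the adjunction method of \cite{AZ} and the interpolation argument of \cite{LS,Der,ZZ}.

\medskip
\noindent{\bf Notation and conventions:} The ground field is $\C$. Throughout, $X$ is a Fano manifold of dimension $n\geq2$. Its Picard group is free, and we write $-K_X=rL$ with $L$ primitive. By \cite{KO} we have $r\leq n+1$, with $r=n+1$ only for $\pr^n$ and $r=n$ only for the quadric. We put $R_k=H^0(X,kL)$ and $R=\bigoplus_k R_k$. The smooth divisor $D$ is defined by $f\in R_d$, where $d=\lambda r$.

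\section{Preliminaries on K-stability}

A divisorial valuation is a positive rational multiple of $\ord_E$, for a prime divisor $E$ over $X$. We write $A_X(v)$ for its log discrepancy. It is evaluated on a rational section of a line bundle by trivialising the bundle at the generic point of the centre. We say that $v$ is centred in an open set if that generic point lies in it. The valuation filters $R$, with graded ring $\gr_vR=\bigoplus_{k,a}\gr_v^aR_k$, and we write $\bar s$ for the initial form of a section $s$. We call $k$ the degree and $a$ the weight. Set
\[S_X(v)=\lim_{k\to\infty}\frac{1}{k\dim R_k}\sum_a a\dim\gr_v^aR_k.\]
The sum is the maximum of $\sum_jv(s_j)$ over all bases $(s_j)$ of $R_k$. We always normalise $S$ by $L$, and $S_D$ is defined in the same way using $L|_D$. For example $S_X(\ord_D)=\frac1{d(n+1)}$. For rational $0\leq c<1$ with $cd<r$, put
\[\delta(X,cD)=\inf_v\frac{A_X(v)-c\,v(f)}{(r-cd)S_X(v)},\qquad \delta(X)=\delta(X,0).\]

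We use the valuative criterion as our definition of stability. It holds for all klt log Fano pairs.

\begin{theorem}[\cite{Fuj,Li,FO,BJ,BX,LXZ}]\label{valuative}
The pair $(X,cD)$ is K-semistable if and only if $\delta(X,cD)\geq1$. It is K-stable if and only if the ratio above exceeds $1$ for every divisorial $v$, and this is equivalent to $\delta(X,cD)>1$. It is also equivalent to the pair being K-polystable with finite automorphism group.
\end{theorem}

The next statement is Abban-Zhuang's adjunction inequality for the refinement of $R$ by $D$. That refinement consists of the spaces $H^0(D,(k-id)L)$, and its $S$-invariant is $\frac n{n+1}S_D$.

\begin{theorem}[{\cite[Section 3]{AZ}}]\label{adjunction}
Suppose $\lambda<1$ and $0\leq c<1$. If the centre of $v$ is contained in $D$, then
\[\frac{A_X(v)-c\,v(f)}{S_X(v)}\geq\min\Big\{(1-c)d(n+1),\ \frac{n+1}{n}(r-d)\delta(D)\Big\}.\]
\end{theorem}

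For the case of equality we need a degeneration.

\begin{theorem}[{\cite[Theorem 4.1]{BX}, \cite[Lemma 3.1]{LWX}}]\label{degeneration}
Suppose $X$ is K-semistable and $v=\ord_E$ satisfies $A_X(v)=rS_X(v)$. Then
\[\scR=\bigoplus_{k\geq0}\bigoplus_{a\in\Z}\tau^{-a}\{s\in R_k: v(s)\geq a\}\]
is finitely generated, and $\scX=\Proj\scR\to\A^1_\tau$ is a special test configuration. Its central fibre $X_0=\Proj\gr_vR$ is a K-semistable klt Fano variety.
\end{theorem}

Finally, let $\pi:Y\to X$ be a cyclic cover of degree $m\geq2$ branched along $D$, with $Y$ Fano. As $X$ is simply connected and $D$ is irreducible, $\pi$ is totally ramified along $D$. Moreover $D\sim mL'$, where $\pi_*\scO_Y=\bigoplus_{i=0}^{m-1}\scO_X(-iL')$. In particular $m$ divides $d$.

\begin{lemma}\label{cover}
If $(X,(1-\frac1m)D)$ is K-stable, then so is $Y$.
\end{lemma}

\begin{proof}
K-polystability is preserved by crepant finite Galois covers \cite[Theorem 1.2]{LZ}, \cite{Zhu}, so it remains to prove $H^0(Y,T_Y)=0$. This space embeds in $\bigoplus_{i=0}^{m-1}H^0(X,T_X(-iL'))$. Its Galois invariant part consists of vector fields on $X$ tangent to $D$, which vanish since the pair is K-stable. By \cite{Wahl} the summands with $i\geq1$ vanish unless $(X,L')=(\pr^n,\scO(1))$. In that case $Y$ is a smooth hypersurface of degree $m$, and $m\geq3$ because $D$ has finite stabiliser. Such a hypersurface has no vector fields.
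\end{proof}

\section{Proof of main theorem}

Until the proof of Theorem \ref{main} itself we assume $0<\lambda<1$, and we set
\[\gamma=\min\{1,\lambda^{-1}-1\}.\]
Thus $(1+\gamma)d\leq r$, with equality when $\lambda\geq\frac12$.

Let $C=\Spec R$, and let $\scK$ be the graded ring of rational sections of the bundles $kL$, $k\in\Z$. If $U\subset X$ is an affine open set on which $L$ has a generator $e$, let $\widehat U=\Spec\scO(U)[e^{\pm1}]\subset C$. A \emph{transverse derivation} over $U$ is a derivation $\partial$ of $\scO(\widehat U)$, homogeneous of degree $-d$, with $\partial f=1$. One exists because the smoothness of $D$ means that $\dd f$ vanishes nowhere on the smooth affine variety $\widehat U$.

Fix $M>0$ and finitely many sections $g_\alpha\in R_M$ without common zeros, such that $L$ has a generator $e_\alpha$ on $U_\alpha=\{g_\alpha\neq0\}$. Fix a transverse derivation $\partial_\alpha$ over each $U_\alpha$. The difference of two transverse derivations kills $f$, so we first estimate derivations of that kind.

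\begin{lemma}\label{tangent}
Let $\theta$ be a homogeneous derivation of $\scO(\widehat U)$ with $\theta f=0$. For every divisorial valuation $u$ centred in $U$ and every homogeneous $s\in\scK$,
\[u(\theta s)\geq u(s)+u(f)-A_X(u).\]
\end{lemma}

\begin{proof}
We may assume that $u=\ord_E$ and, after multiplying by a power of $e$, that $\theta$ has degree zero. Then $\theta(\varphi e^k)=(\xi\varphi+kb\varphi)e^k$ for a vector field $\xi$ and a regular function $b$ on $U$. The term $kb\varphi$ satisfies the bound, since $(X,D)$ is log canonical.

Write $f=ze^d$. Then $\xi z\in(z)$, so $\xi$ is tangent to $D$. If $\omega$ is a local generator of $K_X$, the contraction $\iota_\xi(\omega/z)$ is therefore a section of $\Omega^{n-1}_X(\log D)$. It follows that
\[\frac{\xi\varphi}{\varphi}\,\frac{\omega}{z}=\dlog\varphi\wedge\iota_\xi\Big(\frac\omega z\Big)\]
has at most simple poles on any log resolution of $(X,D+\Div\varphi)$. Its order along $E$ is $u(\xi\varphi)-u(\varphi)-u(z)+A_X(u)-1$, which is thus at least $-1$.
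\end{proof}

The following proposition is the only place where a bound on $\lambda$ is essential.

\begin{proposition}\label{derivative}
For each nonzero $s\in R_k$ there is $s'\in R_{k-d}$ with the following property. For every transverse derivation $\partial$ over an open set $U$, and every divisorial valuation $u$ centred in $U$,
\begin{equation}\label{key}
u(\partial s-s')\geq u(s)+\gamma\,u(f)-A_X(u).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Delta=\Div s+\gamma D$. The multiplier ideal $\scJ=\scJ((1-\epsilon)\Delta)$ is independent of $\epsilon$ for $0<\epsilon\ll1$. Hence a regular function $\varphi$ on an open set lies in $\scJ$ if and only if $u(\varphi)\geq u(\Delta)-A_X(u)$ for all divisorial $u$ centred in that set.

Since $\gamma\leq1$, Lemma \ref{tangent} shows that $(\partial_\alpha s-\partial_\beta s)$ is a \v{C}ech cocycle with values in $\scJ\otimes\scO((k-d)L)$. The class
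\[(k-d)L-K_X-(1-\epsilon)\Delta\sim_\Q\big(r-(1+\gamma)d+\epsilon(k+\gamma d)\big)L\]
is ample, so $H^1(X,\scJ\otimes\scO((k-d)L))=0$ by Nadel vanishing \cite[Theorem 9.4.8]{Laz}. Thus $\partial_\alpha s-\partial_\beta s=\varphi_\alpha-\varphi_\beta$ for sections $\varphi_\alpha$ of this sheaf over $U_\alpha$. The sections $\partial_\alpha s-\varphi_\alpha$ glue to $s'\in R_{k-d}$, and \eqref{key} holds for each $\partial_\alpha$. Lemma \ref{tangent}, applied to $\partial-\partial_\alpha$, gives it for any other $\partial$.
\end{proof}

We next extend valuations from $D$ to $X$. Let $F$ be a prime divisor over $D$, with centre $Z\subset D$, and let $\eta$ be the generic point of $Z$. Near $\eta$, choose a generator $e$ of $L$ and \'etale coordinates $z,x_2,\dots,x_n$ with $f=ze^d$. These coordinates identify an \'etale neighbourhood of $D$ in $X$ with one of $D\times\{0\}$ in $D\times\A^1$, near $\eta$. Each $\varphi\in\scO_{X,\eta}$ has a Taylor expansion $\sum_i\varphi_iz^i$ with $\varphi_i\in\scO_{D,\eta}$. For rational $w>0$ put
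\[v_w(\varphi)=\min_i\big(\ord_F\varphi_i+iw\big).\]
On $D\times\A^1$ this is the monomial valuation with weights $(1,w)$ along $F\times\A^1$ and $z=0$. So $v_w$ is divisorial with centre $Z$, and
\[v_w(f)=w,\qquad A_X(v_w)=A_D(F)+w.\]
The transverse derivation $\partial=e^{-d}\partial/\partial z$, with $\partial e=0$, satisfies $v_w(\partial s)\geq v_w(s)-w$ for all homogeneous $s\in\scK$.

\begin{proposition}\label{cone}
For rational $w\geq w_0:=A_D(F)/\gamma$ we have
\[S_X(v_w)=\frac{1}{n+1}\Big(nS_D(F)+\frac wd\Big).\]
\end{proposition}

\begin{proof}
Suppose first that $w>w_0$, and write $v=v_w$. Taylor expansion embeds $\gr_vR$ in the polynomial ring $P[\bar f]$, where $P=(\gr_F\scO_{D,\eta})[e^{\pm1}]$. For $s\in R_k$, the class of $\partial s$ in weight $v(s)-w$ is $\partial\bar s/\partial\bar f$. By \eqref{key},
\[v(\partial s-s')\geq v(s)+\gamma w-A_D(F)-w>v(s)-w.\]
So $\partial\bar s/\partial\bar f$ is also the class of $s'$, and $\partial/\partial\bar f$ preserves $\gr_vR$.

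If $\sum_{i\leq j}b_i\bar f^i$ lies in $\gr_vR$, with $b_i\in P$, then differentiating $j$ times shows that $b_j$ does too. Induction on $j$ gives $\gr_vR=B[\bar f]$, where $B=P\cap\gr_vR$. An initial form $\bar s$ lying in $P$ is the initial form of $s|_D$ for $\ord_F$. Hence $B_k\subset\gr_FH^0(D,kL)$. Both spaces have dimension $\dim R_k-\dim R_{k-d}$, the second by Kodaira vanishing, so they are equal. Therefore
\[\gr_vR_k=\bigoplus_{i\geq0}\bar f^{\,i}\,\gr_FH^0(D,(k-id)L).\]
Summing the weights and letting $k\to\infty$, with $x=id/k$, we obtain
\[S_X(v)=\int_0^1n(1-x)^{n-1}\Big((1-x)S_D(F)+\frac{xw}{d}\Big)\dd x=\frac{nS_D(F)+w/d}{n+1}.\]
The case $w=w_0$ follows by continuity, since $\frac{w_0}{w}v_w\leq v_{w_0}\leq v_w$ on $R_k$.
\end{proof}

Now $r\delta(X)S_X(v_{w_0})\leq A_X(v_{w_0})=(1+\gamma)w_0$. Substituting Proposition \ref{cone}, dividing by $A_D(F)=\gamma w_0$ and taking the supremum over $F$ gives
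\begin{equation}\label{comparison}
\frac{n}{(r-d)\delta(D)}\leq\frac1\gamma\Big(\frac{(1+\gamma)(n+1)}{r\delta(X)}-\frac1d\Big).
\end{equation}

\begin{corollary}\label{pair}
Let $\Lambda=\max\{\lambda,\frac12\}$. For rational $0\leq c<1$,
\[\delta(X,cD)\geq\frac{\min\{(1-c\Lambda)\delta(X),\ (1-c)\lambda(n+1)\}}{1-c\lambda}.\]
\end{corollary}

\begin{proof}
Put $\rho=r\delta(X)$ and $q=d(n+1)$. Testing on $\ord_D$ shows $\rho\leq q$. Define
\[\rho'=\frac{\gamma\rho q}{(1+\gamma)q-\rho}\leq\rho,\qquad c'=1-\frac{\rho'}{q}.\]
Since $\Lambda=(1+\gamma)^{-1}$, we have $\rho'=(1-c'\Lambda)\rho$. Inequality \eqref{comparison} says that $\frac{n+1}n(r-d)\delta(D)\geq\rho'$. Theorem \ref{adjunction} then gives
\[A_X(v)-c\,v(f)\geq\min\{(1-c)q,\rho'\}S_X(v)\]
when the centre of $v$ lies in $D$. The same holds for other $v$, since then $v(f)=0$ and $\rho\geq\rho'$. This proves the claim for $c\geq c'$. The inequality $A_X(v)-c\,v(f)\geq(1-c\Lambda)\rho S_X(v)$ is affine in $c$ and holds at $0$ and at $c'$, which proves the claim for $c\leq c'$.
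\end{proof}

To pass from semistability to stability we must analyse the case of equality.

\begin{proposition}\label{equality}
Suppose $X$ is K-semistable, $\lambda\geq\frac12$ and $d\geq2$. If some prime divisor $F$ over $D$ satisfies $A_D(F)=(r-d)S_D(F)$, then $X=\pr^n$ and $d=2$.
\end{proposition}

\begin{proof}
If $\lambda=\frac12$ and $n\leq3$, then $r=2d\geq4$ already gives the conclusion. So we assume $n\geq4$ when $\lambda=\frac12$. We will degenerate $X$, show that the transverse derivations have a limit with at most simple poles, and test the K-semistability of the degeneration in that direction.

\smallskip
\emph{Step 1: the degeneration.} Let $v$ be the multiple of $v_{w_0}$ with value group $\Z$, and put $w=v(f)$ and $A=A_X(v)$. Then $A=(1+\gamma)w$ and $r=(1+\gamma)d$. Proposition \ref{cone} gives $A=rS_X(v)$, so Theorem \ref{degeneration} applies.

The ring $\bar R=\gr_vR=\scR/(\tau)$ is normal. Indeed, $\scR=\bigoplus_kH^0(\scX,k\scL)$ for a relatively ample $\Q$-Cartier Weil divisor $\scL$ with $r\scL\sim-K_\scX$. As $\scX$ is klt, the sheaves $\scO(k\scL)$ are Cohen-Macaulay \cite[Corollary 5.25]{KM}, and for $k\geq0$ they have no $H^1$ by Kawamata-Viehweg vanishing. So $\bar R$ is the section ring of the Weil divisor $L_0=\scL|_{X_0}$ on the normal variety $X_0$, and $-K_{X_0}\sim rL_0$.

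Let $\scC=\Spec\scR$ and $C_0=\Spec\bar R=\{\tau=0\}$. The complement of the vertex in $C$ carries a nowhere vanishing form
\[\Omega=e_\alpha^r\,\omega_\alpha\wedge\dlog e_\alpha,\]
where $\omega_\alpha$ is the generator of $K_X$ on $U_\alpha$ dual to $e_\alpha^r$. The form $\widetilde\Omega=\tau^{-A}\Omega\wedge\dlog\tau$ on $\scC$ has divisor $-C_0$. Off $C_0$ this is clear. Along $C_0$, take $\alpha$ with $\eta\in U_\alpha$ and write $\omega_\alpha$ as a $v$-unit times $y_1^A\dlog y_1\wedge\dd y_2\wedge\dots\wedge\dd y_n$, where the $y_i$ are coordinates on a model of $X$ on which $v=\ord_{y_1}$. The claim follows because $\tau,y_1/\tau,y_2,\dots,y_n,e_\alpha$ are coordinates at the generic point of $C_0$. The residue $\bar\Omega$ of $\widetilde\Omega$ therefore generates the canonical sheaf of $C_0$. It has degree $r$ and weight $A$.

Let $I$ be the set of $\alpha$ with $\eta\in U_\alpha$, that is, with $v(g_\alpha)=0$. For $\alpha\in I$, compare $\partial_\alpha$ with $e^{-d}\partial/\partial z$ using Lemma \ref{tangent}. Since $A-w=\gamma w\leq w$, we get $v(\partial_\alpha s)\geq v(s)-w$ for homogeneous $s\in\scK$. So $\partial_\alpha$ induces a derivation $\zeta_\alpha$ of $\gr_v\scK$, and hence of $\C(C_0)$. It has degree $-d$ and weight $-w$, and $\zeta_\alpha\bar f=1$.

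\smallskip
\emph{Step 2: the poles.} Let $H\subset C_0$ be a prime divisor defined by a bihomogeneous ideal. Put
\[h(H)=\frac1M\min_{\alpha\in I}\ord_H\bar g_\alpha\geq0,\]
and call $\alpha\in I$ \emph{adapted} to $H$ if it attains the minimum. Call a derivation $\zeta$ of $\C(C_0)$ \emph{tame} along $H$ if $\ord_H(\zeta\varphi)\geq\ord_H\varphi-1$ for all $\varphi$, and if in addition $\zeta$ preserves $\scO_{C_0,H}$ when $h(H)=0$. We claim that $h=h(H)$ is an integer, and that $\zeta_\alpha$ is tame along $H$ for adapted $\alpha$.

As $C_0$ is normal and Cartier, $\scO_{\scC,H}$ is regular, with parameters $\tau$ and $t$ say. Let $\mu$ be the monomial valuation with $\mu(\tau)=N$ and $\mu(t)=1$, for a large integer $N$. For any fixed nonzero homogeneous $s\in\scK$, viewed as a rational function on $\scC$, we have
\begin{equation}\label{lex}
\mu(s)=Nv(s)+\ord_H\bar s\qquad\text{for }N\gg0.
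\end{equation}
The restriction $u$ of $\mu$ to $\C(X)$ is then nontrivial, hence divisorial. By \eqref{lex} we have $u(g_\beta/g_\alpha)\geq0$ for every $\beta$, so $u$ is centred in $U_\alpha$. Since $g_\alpha/e_\alpha^M$ is a unit on $U_\alpha$, it follows that $h=\mu(e_\alpha)=\ord_H\bar e_\alpha$ is an integer. Also $u(s)=\mu(s)-kh$ for $s$ of degree $k$.

Define the log order of a top form along a divisor to be its order plus one. Along $\mu$, the form $\widetilde\Omega$ has log order $1$, so $\omega_\alpha\wedge\dlog e_\alpha\wedge\dlog\tau$ has log order $NA+1-rh$. On the other hand, writing $\omega_\alpha$ in coordinates adapted to $u$ expresses this form as a function of value $A_X(u)$ times a product of logarithmic differentials. Such a product has nonnegative log order. Hence
\[A_X(u)\leq NA+1-rh.\]

Let $s\in R_k$ be nonzero and put $\varphi=\partial_\alpha s-s'$. Substitute the last inequality in \eqref{key}. The terms in $h$ cancel, because $r=(1+\gamma)d$, and we find
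\[\mu(\varphi)\geq\mu(s)+\gamma\mu(f)-NA-1\geq N(v(s)-w)+\ord_H\bar s-1\]
for all $N\gg0$. By \eqref{lex}, either $v(\varphi)>v(s)-w$, or $v(\varphi)=v(s)-w$ and $\ord_H\bar\varphi\geq\ord_H\bar s-1$. The class of $s'$ in weight $v(s)-w$ lies in $\bar R$, so in both cases
\[\ord_H(\zeta_\alpha\bar s)\geq\min\{0,\ord_H\bar s-1\}.\]
Thus $\zeta_\alpha$ takes $\scO_{C_0,H}$ to functions with at most a simple pole, and takes a bihomogeneous uniformiser in $\bar R$ to a function regular along $H$. The Leibniz rule gives the first condition for tameness. If $h=0$, then $\scO_{C_0,H}$ is a localisation of $\bar R[1/\bar g_\alpha]=\gr_v\scO(\widehat U_\alpha)$, which $\zeta_\alpha$ preserves. This proves the claim.

\smallskip
\emph{Step 3: gluing.} We construct a single derivation $\zeta$ of degree $-d$ and weight $-w$, with $\zeta\bar f=1$, which is tame along every $H$. If $\lambda>\frac12$ then $A-w<w$, so by Lemma \ref{tangent} the $\zeta_\alpha$ all coincide and we are done.

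Suppose $\lambda=\frac12$, so that $r=2d$ and $A=2w$. For $\alpha,\beta\in I$ the derivation $\theta=\partial_\alpha-\partial_\beta$ kills $f$. As $\dd f$ vanishes nowhere, $\iota_\theta\Omega=\dd f\wedge\psi$ for a regular $(n-1)$-form $\psi$ of degree zero on $\widehat U_\alpha\cap\widehat U_\beta$. Thus $(\theta s)\Omega=\dd s\wedge\dd f\wedge\psi$. Write $\psi=\psi_1+\psi_2\wedge\dlog e_\alpha$, where $\psi_1$ and $\psi_2$ are regular forms on $U_\alpha\cap U_\beta$. Let $p:Z'\to Z$ be a resolution and let $\vartheta_{\alpha\beta}$ be the pullback of $\psi_2$ to $Z'$. The pullback of $\psi_1$ is zero, as $\dim Z\leq n-2$.

The morphism $\scC\to C$ maps $C_0$ onto the cone over $Z$. Multiply the identity for $\theta s$ by $\tau^{-v(s)-w}$, wedge with $\dlog\tau$, and take the residue along $C_0$. This gives
\begin{equation}\label{residue}
\big((\zeta_\alpha-\zeta_\beta)\varphi\big)\,\bar\Omega=\dd\varphi\wedge\dd\bar f\wedge\vartheta_{\alpha\beta}\wedge\dlog\bar e_\alpha
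\end{equation}
for $\varphi=\bar s$, and hence for all $\varphi\in\C(C_0)$. Here forms on $Z'$ are pulled back by the rational map $C_0\dashrightarrow Z'$. If $\dim Z<n-2$ the right side vanishes and we are again done.

Let $\dim Z=n-2$. Then the right side is unchanged if $e_\alpha$ is replaced by another generator. Since $\bar f$ has positive weight, it is transcendental over $\C(Z)(\bar e_\alpha)$, so \eqref{residue} determines $\vartheta_{\alpha\beta}$. The $\vartheta_{\alpha\beta}$ therefore form a cocycle, with class in
\[H^1(Z,p_*K_{Z'})\subset H^1(Z',K_{Z'})\cong H^{n-3}(Z',\scO_{Z'})^*.\]
The klt Fano variety $X_0$ is rationally connected \cite{Zha} and rationally dominates $Z'$. As $n\geq4$, this group is zero. Write $\vartheta_{\alpha\beta}=\vartheta_\alpha-\vartheta_\beta$ with $\vartheta_\alpha$ regular on $p^{-1}(U_\alpha)$, and define derivations $\theta_\alpha$ by
\[(\theta_\alpha\varphi)\,\bar\Omega=\dd\varphi\wedge\dd\bar f\wedge\vartheta_\alpha\wedge\dlog\bar e_\alpha.\]
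They have degree $-d$ and weight $-w$, and they kill $\bar f$.

If $\alpha$ is adapted to $H$, the generic point of $H$ maps into $p^{-1}(U_\alpha)$, so $\vartheta_\alpha$ is regular along $H$. The form $\dlog\varphi\wedge\dlog\bar e_\alpha$ has at most a simple pole along $H$, and $\dlog\bar e_\alpha$ is regular there if $h(H)=0$. Hence $\theta_\alpha$ is tame along $H$. The derivation $\zeta=\zeta_\alpha-\theta_\alpha$ is independent of $\alpha$ and has the required properties.

\smallskip
\emph{Step 4: testing $X_0$.} Fix $\beta\in I$ and write $g=\bar g_\beta$. For every $H$ as above, either $h(H)=0$ and $\zeta$ preserves $\scO_{C_0,H}$, or $h(H)\geq1$ and $\ord_Hg\geq M$. A bihomogeneous element can have poles only along such divisors. By normality, $\zeta$ preserves $\bar R[1/g]$, and
\begin{equation}\label{drop}
g^j\zeta^{jM}(\bar R_k)\subset\bar R_{k-jM(d-1)}\qquad\text{for all }j\geq0.
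\end{equation}
The weights of $\bar R[1/g]$ are nonnegative, so $\zeta$ is locally nilpotent on it. As $\zeta\bar f=1$, we have $\bar R[1/g]=P'[\bar f]$, where $P'=\ker\zeta$ is a bigraded ring containing the unit $\bar e_\beta$. Taking degree zero parts, the open set $\{g\neq0\}\subset X_0$ is a product $V\times\A^1$, with coordinate $\bar z=\bar f/\bar e_\beta^{\,d}$ on the second factor.

For $s\in\bar R_k$ let $\ell(s)$ be its degree as a polynomial in $\bar f$ over $P'$. By \eqref{drop}, the subspace $\{\ell<jM\}$ of $\bar R_k$ has codimension at most $\dim R_{k-jM(d-1)}$. Choose a bihomogeneous basis $(s_i)$ of $\bar R_k$ compatible with the filtration by $\ell$. Since $d\geq2$,
\begin{equation}\label{average}
\sum_i\ell(s_i)\leq M\sum_{j\geq0}\dim R_{k-jM(d-1)}=\Big(\frac{1}{(d-1)(n+1)}+o(1)\Big)k\dim R_k.
\end{equation}

Let $\operatorname{wt}$ denote the lowest weight occurring in a function. For rational $0\leq\epsilon<w$ define a divisorial valuation on $V\times\A^1$, and so on $X_0$, by
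\[u_\epsilon\Big(\sum_ib_i\bar z^i\Big)=\min_i\big(\operatorname{wt}(b_i)+i(w-\epsilon)\big),\qquad b_i\in\scO(V).\]
The product structure gives $A_{X_0}(u_\epsilon)=A_{X_0}(u_0)-\epsilon$. We also have $u_\epsilon(s_i)=u_0(s_i)-\epsilon\ell(s_i)$. With $S_{X_0}$ normalised by $L_0$, \eqref{average} therefore gives
\[S_{X_0}(u_\epsilon)\geq S_{X_0}(u_0)-\frac{\epsilon}{(d-1)(n+1)}.\]
The valuation $u_0=\operatorname{wt}$ comes from the $\C^*$-action on $X_0$. So $A_{X_0}(u_0)-rS_{X_0}(u_0)$ is the Futaki invariant of that action \cite{Fuj}, and it vanishes since $X_0$ is K-semistable. Applying K-semistability to $u_\epsilon$ with $\epsilon>0$, we conclude that
\[0\leq A_{X_0}(u_\epsilon)-rS_{X_0}(u_\epsilon)\leq\epsilon\Big(\frac{r}{(d-1)(n+1)}-1\Big).\]
Hence $(d-1)(n+1)\leq r\leq n+1$, so $d=2$ and $X=\pr^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{divisor}]
For $\lambda\geq\frac12$ we have $\gamma d=r-d$ and $(1+\gamma)d=r$, so \eqref{comparison} is the asserted inequality. It shows that $\delta(X)\geq1$ implies $\delta(D)\geq1$. The class of $D$ is non-primitive exactly when $d\geq2$. The last assertion thus follows from Theorem \ref{valuative} and Proposition \ref{equality}, since a quadric in $\pr^n$ has $\lambda\geq\frac12$ only for $n\leq3$.
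\end{proof}

We can now determine the cone angles. Put
\[c_{\max}=1-\frac{\lambda^{-1}-1}{n}.\]
Then $(1-c)d(n+1)>r-cd$ exactly when $c<c_{\max}$. At $c=c_{\max}$ both sides equal $\frac{n+1}{n}(r-d)$.

\begin{corollary}\label{angles}
Let $X$ be K-semistable and $\frac12\leq\lambda<1$. For rational $0\leq c<1$, the pair $(X,cD)$ is K-semistable if and only if $c\leq c_{\max}$. If $d\geq2$ and $D$ is not a quadric in $\pr^2$ or $\pr^3$, the pair is K-stable for $0<c<c_{\max}$.
\end{corollary}

\begin{proof}
Corollary \ref{pair} gives K-semistability for $c\leq c_{\max}$. For larger $c$ the valuation $\ord_D$ destabilises, as observed in \cite{LS}. Under the further assumptions $\delta(D)>1$. Theorem \ref{adjunction} then gives $A_X(v)-c\,v(f)>(r-cd)S_X(v)$ for $c$ slightly below $c_{\max}$ and all $v$ with centre in $D$. For other $v$ this inequality follows from $A_X(v)\geq rS_X(v)$. Interpolating with $c=0$ finishes the proof.
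\end{proof}

The coefficient $c=1-\frac1m$ of a cyclic cover always satisfies $c<c_{\max}$. Indeed $m$ divides $d$, so
\begin{equation}\label{room}
(1-c)dn=\frac{dn}{m}\geq n>r-d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cover} it suffices to show that $(X,cD)$ is K-stable for $c=1-\frac1m$. For $\frac12\leq\lambda<1$ this follows from Corollary \ref{angles} and \eqref{room}. The case $\lambda\geq1$ is Dervan's, and follows from
\[A_X(E)-c\ord_E(f)\geq(1-c)A_X(E)\geq(1-c)rS_X(E)\geq(r-cd)S_X(E).\]
The first inequality is strict for $E\neq D$, as $D$ is smooth, and the second is strict for $E=D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lowdim}]
If $r\leq2m$ then $\lambda\geq m/r\geq\frac12$. Suppose $n\leq5$ and $\lambda<\frac12$. Then $4\leq2d<r\leq6$, so $d=m=2$ and $X$ is $\pr^4$, $\pr^5$ or the quadric fivefold. Hence $Y$ is a quadric or a smooth intersection of two quadrics. The latter is K\"ahler-Einstein \cite{AGP} with finite automorphism group, and so is K-stable.
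\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
With $c=1-\frac1m$, the hypothesis reads $(1-\frac c2)\delta(X)>1-c\lambda$. Corollary \ref{pair} and \eqref{room} give $\delta(X,cD)>1$, and Lemma \ref{cover} applies.
\end{proof}

\section{Examples}\label{examples}

No generality or symmetry of the branch divisor is needed in the following applications.

\begin{example}[Bases of index three and four]
Every smooth cubic fourfold is K-stable \cite{Liu}, and every smooth intersection of two quadrics is K\"ahler-Einstein \cite{AGP}. Let $X$ be any product whose factors are cubic fourfolds, four-dimensional intersections of two quadrics, quadric threefolds and projective planes. Then $X$ is K\"ahler-Einstein of index three. Unless $X=\pr^2$, the double cover branched along any smooth member of $|2L|$ is K-stable, and here $\lambda=\frac23$. The same holds, with $\lambda=\frac12$, for products of five-dimensional intersections of two quadrics, quadric fourfolds and copies of $\pr^3$, other than $\pr^3$ itself.
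\end{example}

\begin{example}[Double solids]
The double cover of $\pr^n$ branched along a smooth hypersurface of even degree $d\geq4$ is K-stable for $\frac{n+1}{2}\leq d\leq2n$. The range in \cite{Der} is $n+1\leq d\leq2n$. For this particular base the larger range can also be obtained by combining \cite{LX} with \cite{ZZ,LZ}.
\end{example}

\begin{example}[Complete intersections]
Let $V$ be a smooth Fano complete intersection of dimension at least three, index $\iota$ and degrees $d_1\geq\dots\geq d_p\geq2$. By Bertini's theorem its equations can be chosen so that the first $i$ define a smooth variety, for each $i$. Applying Theorem \ref{divisor} repeatedly shows that $V$ is K-stable whenever
\[d_i\geq\iota+d_{i+1}+\dots+d_p\qquad\text{for all }i.\]
One may also start from any stage already known to be K-semistable. Starting from two quadrics, for instance, every smooth intersection of three quadrics in $\pr^7$ is K-stable.
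\end{example}

\begin{example}[Threefolds]
Let $V$ be a smooth del Pezzo threefold of degree at most five, with $-K_V=2H$. All of these are K\"ahler-Einstein; see \cite{Cal}. The blow-up of $V$ along a smooth complete intersection of two members of $|H|$ is a smooth half-anticanonical divisor in $\pr^1\times V$. It is therefore K-semistable by Theorem \ref{divisor}.
\end{example}

\begin{example}[Limits of Theorem \ref{divisor}]
The inequality is an equality for quadrics in $\pr^2$ and $\pr^3$. The sextic del Pezzo surface is a half-anticanonical divisor in the flag threefold and is not K-stable, so the primitive case must be excluded from the last assertion. Finally, a smooth hyperplane section of $\operatorname{Gr}(2,5)$, for which $\lambda=\frac15$, is K-unstable \cite{Fuj2}. Thus Theorem \ref{divisor} does not extend to all $\lambda$. That divisor is primitive, so it is not the branch divisor of a cyclic cover, and it does not rule out an extension of Theorem \ref{main}.
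\end{example}

\end{document}
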